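\documentclass[showpacs,amsmath,amssymb,prd]{revtex4}

\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{In Which Universes Does Distant Matter \\ Build Up the Vector Potential?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Phillips has argued that in an open Friedmann universe distant charges make the mean square vector potential outgrow its ordinary thermal value. His calculation uses one gauge, one geometry and a conductivity chosen for convenience. We remove these restrictions. We consider the least value $W$ of $\langle \mathbf{A}^2\rangle$ over all statistically homogeneous gauges, and a thermal plasma whose conductivity is a general causal function of frequency. In the open universe we prove that $W\sim \pi^{-2}\Theta\sqrt{2\pi\eta/\sigma_0}$, where $\eta$ is the conformal time, $\Theta$ the comoving temperature and $\sigma_0$ the static conductivity. We then find the growth law, with its constant, for each of the eight Thurston geometries, with and without conductivity. In a conducting plasma $W$ grows as $\sqrt{\eta}$, $\sqrt{\eta}/\ln\eta$ or $\ln\eta$ in the five geometries that have some negative curvature, and is bounded in the other three. Finally, when space is the universal cover of any closed orientable three-manifold, $W$ diverges if and only if that manifold has an aspherical prime factor which is not flat.
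\end{abstract}

\maketitle

\section{\label{sec:intro}INTRODUCTION}

The gradient energy of a scalar field of charge $q$ contains the term $q^2\mathbf{A}^2|\phi|^2$, which has the form of a mass term. Phillips \cite{phil1,phil2} proposed that distant matter could supply a large coefficient for it. His argument runs as follows:
\begin{enumerate}
\item In a Friedmann-Robertson-Walker (FRW) space of negative curvature, a pulse of current leaves behind a tail of vector potential.
\item The tails from different particles add incoherently.
\item Their contribution to $\langle\mathbf{A}^2\rangle$ therefore overtakes the ordinary thermal one, and may then bring about a Coleman-Weinberg transition \cite{cole}.
\end{enumerate}

The calculation of $\langle\mathbf{A}^2\rangle$ leaves three matters unsettled. First, it is done in a modified Lorenz gauge, and the defence of gauge invariance in \cite{phil2} excludes gauge functions that depend on the configuration of the sources. Second, damping is represented by a small constant conductivity, unrelated to that of the plasma, and the growth is followed numerically. Whether the effect survives in a real plasma is left as an open question. Third, only one geometry is treated, so it is not clear which property of space is responsible.

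We settle all three within linear response. Let $W(\eta)$ be the minimum of $\langle\mathbf{A}^2\rangle$ over all statistically homogeneous potentials that describe the given magnetic field. Our results are these:
\begin{enumerate}
\item The minimum is attained by the transverse potential. No homogeneous gauge transformation can reduce the growth, even if it depends on the sources.
\item In each of the eight Thurston geometries $W$ obeys the law in Table \ref{tab:main}. In a thermal plasma the leading term involves the conductivity only through its static value.
\item Let space be the universal cover of a closed orientable three-manifold $M$, with any metric. In a thermal plasma $W\to\infty$ if $M$ has an aspherical prime factor that admits no flat metric. Otherwise $W$ is bounded. Without conductivity the same statement holds for $W/\eta$.
\end{enumerate}

\begin{table}[h]
\caption{\label{tab:main}Leading behavior of the number of modes $N(k)$ as $k\to0$, and of $W$ as $\eta\to\infty$. Here $S$ is the strength of the undamped random current, and $b$ is the twist of Nil, defined in section \ref{subsec:fibred}.}
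\begin{ruledtabular}
\begin{tabular}{llll}
Space & $N(k)$ & $W$, no conductivity & $W$, thermal plasma\\
\hline
$H^3$ & $k/\pi^2$ & $S\eta^2/(4\pi)$ & $\Theta\sqrt{2\pi\eta/\sigma_0}\,/\pi^2$\\
$H^2\times\mathbb{R}$, $\widetilde{SL}_2$ & $k/(2\pi^2)$ & $S\eta^2/(8\pi)$ & $\Theta\sqrt{2\pi\eta/\sigma_0}\,/(2\pi^2)$\\
Sol & $k/[\pi^2\ln(1/k)]$ & $S\eta^2/(4\pi\ln\eta)$ & $2\Theta\sqrt{2\pi\eta/\sigma_0}\,/(\pi^2\ln\eta)$\\
Nil & $bk^2/32$ & $Sb\,\eta\ln\eta/32$ & $\Theta b\ln\eta/32$\\
$E^3$ & $k^3/(3\pi^2)$ & $O(\eta)$ & $O(1)$\\
$S^3$, $S^2\times\mathbb{R}$ & $0$ & $O(\eta)$ & $O(1)$
\end{tabular}
\end{ruledtabular}
\end{table}

These are statements about the buildup of the potential. They give the mass term of a scalar field of constant modulus, but we do not claim that a phase transition follows.

Several of our tools are borrowed. Minimizing $\int\mathbf{A}^2$ over gauges is the idea of Gubarev, Stodolsky and Zakharov \cite{gsz}. The response of a single mode is a generalized Langevin problem \cite{kubo,porra}. The small-$k$ exponent of $N$ is a Novikov-Shubin invariant. Lott and L\"uck \cite{lott} studied it for three-manifolds, including the Thurston geometries (with a lower bound in the case of Sol), connected sums and manifolds containing tori. Exponents alone determine neither the constants and logarithms in the table nor the borderline case of our third result, so we derive what we need directly. Cosmologies built on the Thurston geometries are discussed in \cite{awwad}.

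Sections \ref{sec:notation} to \ref{sec:gauge} set up the model and prove the first result. Section \ref{sec:modes} counts the modes; a reader interested only in the FRW case needs just its first subsection. Sections \ref{sec:first} to \ref{sec:second} prove the second result, and section \ref{sec:topology} the third.

\section{\label{sec:notation}NOTATION}

We set $c=\hbar=1$ and use Heaviside-Lorentz units, so our conductivity is $4\pi$ times that of \cite{phil1}. The metric is
\begin{equation}
\dd s^2=R^2(\eta)\left(-\dd\eta^2+h\right),
\end{equation}
where $h$ is a fixed metric on a simply connected three-dimensional space $X$. A dot means $\partial/\partial\eta$. Maxwell's equations are conformally invariant, so we take all lengths and norms with $h$. We write $f\sim g$ when $f/g\to1$, and $c_0$ for a positive constant that may change from line to line.

We assume that a group $\Gamma$ of orientation-preserving isometries acts freely on $X$, with $M=X/\Gamma$ a closed manifold. Every Thurston geometry has such a group. The fields are \emph{not} periodic; $\Gamma$ serves only to define averages. A random field is \emph{homogeneous} if its joint distribution with the sources is invariant under $\Gamma$. We write $\mathsf{E}$ for the expectation, and $\langle\cdot\rangle$ for the expectation averaged over $M$.

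Vector fields are identified with one-forms, and $\curl=*\dd$. This operator is self-adjoint on square-integrable forms. Its kernel consists of the closed forms, and we call the orthogonal complement of the kernel \emph{transverse}. Let $N(k)$ be the number of modes per unit volume with $0<|\curl|\le k$. Precisely, it is the trace of the kernel of that spectral projector at coincident points, averaged over $M$.

\section{\label{sec:model}THE MODEL}

The fields vanish at $\eta=0$ and then obey
\begin{equation}
\dot E=\curl B-J,\qquad \dot B=-\curl E .
\end{equation}
The current is a linear response plus a random part:
\begin{equation}
J(\eta)=\sigma_1E(\eta)+\int_0^\eta\gamma(\eta-\eta')E(\eta')\,\dd\eta'+\xi(\eta).
\end{equation}
The noise $\xi$ is Gaussian, has mean zero, and is white in space, with time covariance $Q(\eta-\eta')$. We treat two cases.
\begin{enumerate}
\item \emph{No conductivity.} Here $\sigma_1=\gamma=0$ and $Q(\eta)=S\delta(\eta)$. This is the continuum limit of the independent pulses of \cite{phil1}.
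\item \emph{Thermal plasma.} Here $\sigma_1\ge0$, and $\gamma$ is any even, continuous, integrable, positive-definite function. The conductivity at complex frequency $is$ is
\begin{equation}
\hat\sigma(s)=\sigma_1+\int_0^\infty e^{-s\eta}\gamma(\eta)\,\dd\eta ,
\end{equation}
and we require $\sigma_0=\hat\sigma(0)>0$. The fluctuation-dissipation theorem \cite{kubo} gives
\begin{equation}
Q(\eta)=\Theta\left[2\sigma_1\delta(\eta)+\gamma(\eta)\right],
\end{equation}
with $\Theta=RT$ constant. Ohm's law and the Drude law are special cases, and $\sigma_0$ may be arbitrarily large.
\end{enumerate}

Classical noise is appropriate only for long waves, so we keep the modes with $k\le K$, for some fixed $K$. The leading growth will not depend on $K$. In a thermal plasma the shorter waves supply the ordinary thermal part of $\langle\mathbf{A}^2\rangle$, which is of order $\Theta^2$ and does not grow.

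The magnetic field is $B=\curl A_T$, where
\begin{equation}
A_T(\eta)=\int_0^\eta G_{|\curl|}(\eta-\eta')\,\Pi\,\xi(\eta')\,\dd\eta' .
\label{eq:AT}
\end{equation}
Here $\Pi$ projects on $0<|\curl|\le K$, and $G_k$ has Laplace transform
\begin{equation}
\hat G_k(s)=\frac{1}{s^2+s\hat\sigma(s)+k^2}.
\label{eq:G}
\end{equation}
Since the noise is white in space, the spectral theorem gives
\begin{equation}
\langle|A_T|^2\rangle=\int_0^K w_k(\eta)\,\dd N(k),\qquad
w_k(\eta)=\int_0^\eta\!\!\int_0^\eta G_k(t)G_k(t')Q(t-t')\,\dd t\,\dd t' .
\label{eq:W}
\end{equation}

\section{\label{sec:gauge}GAUGE INVARIANCE}

Fix $\eta$, and let $A$ be any homogeneous spatial potential with finite mean square and $\curl A=B$. It may depend on the sources in a nonlinear and nonlocal way. The difference $Y=A-A_T$ is closed. We show that
\begin{equation}
\langle|A|^2\rangle=\langle|A_T|^2\rangle+\langle|Y|^2\rangle .
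\label{eq:pyth}
\end{equation}

Let $A_\delta$ be the part of (\ref{eq:AT}) with $\delta<k\le K$. The curl has a bounded inverse on this band, so $A_\delta=\curl Z$, where $Z$ is smooth and homogeneous, with finite mean square. Choose a smooth function $\chi$ of compact support whose translates under $\Gamma$ sum to $1$. Since $Y$ is closed, $\int_X Y\wedge\dd(\chi Z)=0$ in every realization. Taking the expectation,
\begin{equation}
\mathrm{vol}(M)\,\langle Y\cdot A_\delta\rangle
=\int_X\chi\,\mathsf{E}[Y\wedge\dd Z]
=\int_X\dd\chi\wedge\mathsf{E}[Y\wedge Z].
\end{equation}
The two-form $\mathsf{E}[Y\wedge Z]$ is invariant under $\Gamma$. The last integral can therefore be folded onto $M$, where $\dd\chi$ is replaced by the sum of its translates, which is zero. By (\ref{eq:W}), $A_\delta\to A_T$ in mean square as $\delta\to0$. Hence $\langle Y\cdot A_T\rangle=0$, and (\ref{eq:pyth}) follows.

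Thus $W=\langle|A_T|^2\rangle$. This quantity is defined by the magnetic field alone, and is a lower bound for $\langle\mathbf{A}^2\rangle$ in every homogeneous gauge.

Now let $\phi=\rho\,e^{iqf}$, with $\rho$ constant and $f$ real. Its gradient energy is $q^2\rho^2|A-\dd f|^2/R^2$. If the phase is allowed to adjust in any way that keeps $A-\dd f$ homogeneous, the least mean energy is $m^2\rho^2$, with
\begin{equation}
m^2=q^2W/R^2 .
\label{eq:mass}
\end{equation}
This gives an exact, gauge-invariant meaning to the relation $m^2\approx q^2\langle\mathbf{A}^2\rangle$, for fields of constant modulus.

\section{\label{sec:modes}THE NUMBER OF MODES}

\subsection{Constant curvature}

In $E^3$, $N(k)=k^3/(3\pi^2)$. On the unit $S^3$ there are no modes with $k<2$. In $H^3$, with curvature $-1$, the Plancherel measure for transverse one-forms is \cite{camp}
\begin{equation}
\dd N=\frac{1+k^2}{\pi^2}\,\dd k .
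\label{eq:H3}
\end{equation}
This density does not vanish at $k=0$, and that will be the source of the growth.

\subsection{\label{subsec:fibred}Spaces fibred over a surface}

Let $\Sigma$ be the simply connected surface of curvature $\kappa$, with area form $\Omega$. Put
\begin{equation}
h=h_\Sigma+\vartheta^2,\qquad \vartheta=\dd z+\alpha,\qquad \dd\alpha=b\,\Omega .
\end{equation}
With $b=0$ and $\kappa=\pm1$ we get $S^2\times\mathbb{R}$ and $H^2\times\mathbb{R}$. With $b>0$ we get Nil for $\kappa=0$ and $\widetilde{SL}_2$ for $\kappa=-1$. The algebra below is of the same kind as that for squashed spheres (see \cite{capo}, appendix D).

Take $A=(a+w\vartheta)e^{ipz}$, where $a$ is a one-form and $w$ a function on $\Sigma$. With $\nabla=\dd_\Sigma-ip\alpha$, and dropping the exponential,
\begin{equation}
\dd A=\nabla a+bw\,\Omega+\vartheta\wedge(ipa-\nabla w).
\end{equation}
Split $a=a_++a_-$, where $*_\Sigma a_\pm=\pm ia_\pm$, and split $\nabla w=D_+w+D_-w$ in the same way. On $(a_+,a_-,w)$ we then have
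\begin{equation}
\curl=\begin{pmatrix}-p&0&-iD_+\\0&p&iD_-\\ iD_+^*&-iD_-^*&b\end{pmatrix}.
\label{eq:block}
\end{equation}
Let $H=\nabla^*\nabla=D_+^*D_++D_-^*D_-$, the Laplacian on $\Sigma$ in the magnetic field $bp$. The curl annihilates every gradient $(D_+f,D_-f,ipf)$, and the last row of (\ref{eq:block}) then gives
\begin{equation}
D_\pm^*D_\pm=(H\mp bp)/2 .
\end{equation}

The modes are of two kinds.
\begin{enumerate}
\item Forms $a_\pm$ in the kernel of $D_\pm^*$ have eigenvalue $\mp p$.
\item On the orthogonal complement we use the polar decomposition of $D_\pm$ and diagonalize $H$. At the spectral value $\lambda$ of $H$, (\ref{eq:block}) becomes a numerical matrix, with $D_\pm$ replaced by $\sqrt{(\lambda\mp bp)/2}$. Its eigenvalues are $0$ and
\begin{equation}
e_\pm=b/2\pm\sqrt{b^2/4+\lambda+p^2}.
\label{eq:roots}
\end{equation}
If one of the two entries $\sqrt{(\lambda\mp bp)/2}$ vanishes, the corresponding component is absent. For $\lambda=b|p|>0$ this deletes $e_-=-|p|$. For $\lambda=b=0$ it deletes both roots.
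\end{enumerate}

For $S^2\times\mathbb{R}$ there are no modes of the first kind, because $S^2$ has no harmonic one-forms. The nonzero values of $\lambda$ are at least $2$, so $N(k)=0$ for $k<\sqrt2$.

For $\kappa=-1$ the diamagnetic inequality gives $\lambda\ge1/4$. Modes of the second kind therefore have $k\ge k_0=(\sqrt{1+b^2}-b)/2$. To count the first kind, use the disc $h_\Sigma=4|\dd\zeta|^2/(1-|\zeta|^2)^2$, with $\alpha=2b\,\mathrm{Im}(\bar\zeta\,\dd\zeta)/(1-|\zeta|^2)$. The kernels consist of
\begin{equation}
a_-=f(\zeta)(1-|\zeta|^2)^{bp}\,\dd\zeta,\qquad
a_+=\overline{f(\zeta)}(1-|\zeta|^2)^{-bp}\,\dd\bar\zeta ,
\end{equation}
with $f$ holomorphic. The monomials $f=\zeta^n$ are orthogonal, and only $n=0$ contributes at the origin. The integral of $(1-|\zeta|^2)^{\pm2bp}$ over the disc is $\pi/(1\pm2bp)$, so for $|bp|<1/2$ the densities per unit hyperbolic area are $(1\pm2bp)/(4\pi)$. Their sum is $1/(2\pi)$. Since $bk_0<1/2$, integration with $\dd p/(2\pi)$ over $|p|\le k$ gives
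\begin{equation}
N(k)=\frac{k}{2\pi^2}\qquad(k<k_0).
\end{equation}

For Nil, $H$ has the Landau levels $\lambda=(2n+1)b|p|$, $n\ge0$, each of density $b|p|/(2\pi)$. Modes of the first kind form one lowest Landau level, with eigenvalue $+|p|$. In the count of $|\curl|$ they exactly replace the deleted root. For $k<b$ the root $e_+$ does not contribute, and $|e_-|\le k$ means $\lambda+p^2\le k^2+bk$. Let $p_n>0$ solve $(2n+1)bp_n+p_n^2=k^2+bk$. Then $p_n/k\to1/(2n+1)$ as $k\to0$, and $p_n/k\le2/(2n+1)$. By dominated convergence,
\begin{equation}
N(k)=\frac{b}{4\pi^2}\sum_{n\ge0}p_n^2\sim\frac{bk^2}{4\pi^2}\sum_{n\ge0}\frac1{(2n+1)^2}=\frac{bk^2}{32}.
\end{equation}

\subsection{Sol}

Here $h=e^{2z}\dd x^2+e^{-2z}\dd y^2+\dd z^2$. We take modes proportional to $\exp i(p_1x+p_2y)$, as is done for compact quotients in \cite{lin}, and put $\epsilon=|p_1p_2|$. Write $|p_{1,2}|=\sqrt\epsilon\,e^{\pm t}$. Reflections, and an isometry that shifts $z$ by $t$, reduce the problem to $p_1=p_2=\sqrt\epsilon$. In each of the four quadrants $\dd p_1\dd p_2=\dd\epsilon\,\dd t$, and the integral over $t$ turns the local density of the reduced problem into its trace. So
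\begin{equation}
N(k)=\frac1{\pi^2}\int_0^\infty n_\epsilon(k)\,\dd\epsilon ,
\label{eq:solN}
\end{equation}
where $n_\epsilon(k)$ is the number of modes of the reduced problem in $(0,k]$.

Any potential can be written $A_x=i(U-\Psi)$, $A_y=i(V-\Psi)$, $A_z=-\Psi'/\sqrt\epsilon$, where $U$, $V$, $\Psi$ are functions of $z$. Changing $\Psi$ adds a closed form, and every closed form arises in this way. The squared norms of $\dd A$ and of the transverse part of $A$ are therefore
\begin{align}
\mathcal{E}(U,V)&=\int\left(e^{-2z}|U'|^2+e^{2z}|V'|^2+\epsilon|U-V|^2\right)\dd z,\\
\mathcal{M}(U,V)&=\inf_\Psi\int\left(e^{-2z}|U-\Psi|^2+e^{2z}|V-\Psi|^2+|\Psi'|^2/\epsilon\right)\dd z .
\label{eq:solM}
\end{align}
The values of $k^2$ are the min-max values of $\mathcal{E}/\mathcal{M}$.

If $\mathcal{E}$ is finite, the limits $U(-\infty)$ and $V(+\infty)$ exist. The function $e^{-z}[U-U(-\infty)]$ is the convolution of $e^{-z}U'$ with a positive kernel of integral $1$, so it has no greater $L^2$ norm. The same holds for $V$, with $z$ reversed. Taking $\Psi=0$ gives $\mathcal{M}(U-U(-\infty),V-V(+\infty))\le\mathcal{E}(U,V)$. Put $j=U(-\infty)-V(+\infty)$ and $\mathcal{M}_0=\mathcal{M}(1,0)$. Since $\sqrt{\mathcal{M}}$ is a seminorm,
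\begin{equation}
\left|\sqrt{\mathcal{M}}-|j|\sqrt{\mathcal{M}_0}\right|\le\sqrt{\mathcal{E}} .
\label{eq:soltri}
\end{equation}
On the hyperplane $j=0$ this gives $\mathcal{M}\le\mathcal{E}$. \emph{For each $\epsilon$ there is thus at most one mode with $k<1$.} Let $k_1(\epsilon)=\inf\sqrt{\mathcal{E}/\mathcal{M}}$.

Take any $\Psi$ for which the integral defining $\mathcal{M}_0$ is finite. Then $\Psi(-\infty)=1$ and $\Psi(+\infty)=0$. Integrate the derivative of $\Psi U+(1-\Psi)V$ between points tending to $\mp\infty$ at which $U-V\to0$. This gives
\begin{equation}
j=-\int\left[\Psi U'+(1-\Psi)V'+\Psi'(U-V)\right]\dd z .
\end{equation}
The Schwarz inequality yields $|j|^2\le\mathcal{M}_0\mathcal{E}$, and then (\ref{eq:soltri}) yields
\begin{equation}
1/k_1\le1+\mathcal{M}_0 .
\label{eq:solup}
\end{equation}

For $\epsilon<1$ put $L=\ln(1/\epsilon)$. We claim that
\begin{equation}
\frac1{L+2}\le\epsilon\mathcal{M}_0\le\frac1L+\frac1{2L^2}.
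\label{eq:solM0}
\end{equation}
For the upper bound let $\Psi$ fall linearly from $1$ at $z=-L/2$ to $0$ at $z=L/2$, and be constant outside. For the lower bound note that $\epsilon e^{2z}\ge1$ when $z\ge L/2$. That half-line contributes at least $\int(|\Psi|^2+|\Psi'|^2)\ge|\Psi(L/2)|^2$. The opposite half-line contributes at least $|1-\Psi(-L/2)|^2$, and the interval between at least $|\Psi(-L/2)-\Psi(L/2)|^2/L$. The sum is at least $1/(L+2)$.

Finally, the trial functions $U=\min(1,e^{L/2-z})$ and $V=1-\min(1,e^{L/2+z})$ have $j=1$ and $\mathcal{E}=\epsilon(L+3/2)$. From (\ref{eq:soltri}) and (\ref{eq:solM0}),
\begin{equation}
1/k_1\ge\frac{1}{\epsilon(L+2)}-1 .
\end{equation}
With (\ref{eq:solup}), this proves $k_1\sim\epsilon\ln(1/\epsilon)$ as $\epsilon\to0$. Also $\mathcal{M}_0$ decreases as $\epsilon$ increases, so (\ref{eq:solup}) keeps $k_1$ away from zero when $\epsilon$ is not small. Equation (\ref{eq:solN}) now gives
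\begin{equation}
N(k)\sim\frac{k}{\pi^2\ln(1/k)} .
\end{equation}
This completes the column for $N$ in Table \ref{tab:main}.

\section{\label{sec:first}THE BUILDUP: FIRST CALCULATION}

Without conductivity $G_k=\sin(k\eta)/k$, and
\begin{equation}
w_k=S\eta^3F(k\eta),\qquad F(x)=\int_0^1\frac{\sin^2xt}{x^2}\,\dd t .
\end{equation}
We have $F\le\min(1,x^{-2})$ and $\int_0^\infty F\,\dd x=\pi/4$, and $x^2F\to1/2$ at large $x$. Define
\begin{equation}
I=\int_0^K\frac{\dd N(k)}{k^2}.
\label{eq:I}
\end{equation}
If $I$ is finite, dominated convergence gives $W/\eta\to SI/2$. This is just the steady heating of every mode by an undamped source, and it occurs in flat space too. If $I$ is infinite, Fatou's lemma gives $W/\eta\to\infty$.

The rates follow from Appendix \ref{app:integrals}, with $\Lambda=\eta$. In $H^3$, $H^2\times\mathbb{R}$, $\widetilde{SL}_2$ and Sol,
\begin{equation}
W\sim\frac\pi4\,S\eta^3N(1/\eta),
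\end{equation}
and in Nil $W\sim Sb\,\eta\ln\eta/32$. These are the entries in the third column of the table.

As a check, consider the pulses of \cite{phil1}. They have comoving number density $n$, and each carries an integrated current $2qV\tau$ and is counted once per time $\tau$. Then $S=4nq^2\langle V^2\rangle\tau/3$. After conversion to Gaussian units, our law $S\eta^2/(4\pi)$ is the leading term of Eq.\ (62) of that paper, with $V$ and $\tau$ held constant.

\section{\label{sec:conduct}INTRODUCTION OF CONDUCTIVITY}

In a thermal plasma $G_k$ has no closed form in general. We need an identity for $w_k$, and three estimates that are uniform in time.

\subsection{The variance of a mode}

Define the relaxation function $C_k(\eta)=1-k^2\int_0^\eta G_k$. Integrating the equation of motion for $G_k$ once, with $G_k(0)=0$ and $\dot G_k(0)=1$, gives $\sigma_1G_k+\gamma*G_k=C_k-\dot G_k$. Differentiating (\ref{eq:W}), we get $\dot w_k=2\Theta G_k(C_k-\dot G_k)$. Since $\dot C_k=-k^2G_k$, we recover the known formula \cite{porra}
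\begin{equation}
w_k=\Theta\left(\frac{1-C_k^2}{k^2}-G_k^2\right).
\label{eq:var}
\end{equation}

Positive-definiteness of $\gamma$ implies $\mathrm{Re}\,\hat\sigma>0$ for $\mathrm{Re}\,s>0$. So $s\hat G_k=(s+\hat\sigma+k^2/s)^{-1}$ also has positive real part there. It is real for real $s$ and behaves as $1/s$ at infinity. By the Herglotz theorem there is an even probability measure $\nu_k$ with
\begin{equation}
\hat G_k(s)=\int\frac{\nu_k(\dd\omega)}{s^2+\omega^2}.
\label{eq:herg}
\end{equation}
Letting $s\to0$ shows that $\mu_k=k^2\nu_k/\omega^2$ is also a probability measure. Thus
\begin{equation}
G_k(\eta)=\int\frac{\sin\omega\eta}{\omega}\,\nu_k(\dd\omega),\qquad
C_k(\eta)=\int\cos\omega\eta\;\mu_k(\dd\omega).
\end{equation}

\subsection{Relaxation of the long waves}

Since $1-\cos x\le3x^2/(1+x^2)$, we have $1-C_k(\eta)\le3k^2\hat G_k(1/\eta)\le3k^2\eta/\hat\sigma(1/\eta)$. Also $|C_k|\le1$, so
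\begin{equation}
0\le\frac{1-C_k^2}{k^2}\le\min\left(\frac{6\eta}{\hat\sigma(1/\eta)},\frac1{k^2}\right).
\label{eq:est1}
\end{equation}

The real part of the Laplace transform $\hat C_k=(s+\hat\sigma)\hat G_k$ is $\pi$ times the Poisson integral of $\mu_k$. Because $\gamma$ is integrable, $\hat\sigma$ is continuous up to the imaginary axis. In the variable $y=\omega/k^2$, the absolutely continuous part of $\mu_k$ therefore has density
\begin{equation}
\frac1\pi\,\mathrm{Re}\,\frac{ik^2y+\hat\sigma(ik^2y)}{1+iy\hat\sigma(ik^2y)-k^2y^2}
\;\longrightarrow\;\frac{\sigma_0}{\pi(1+\sigma_0^2y^2)}\qquad(k\to0).
\end{equation}
The limit is a probability density. By Scheff\'e's lemma the rescaled measures converge to it in total variation, and their singular parts have vanishing mass. Their Fourier transforms then converge uniformly:
\begin{equation}
\sup_{\eta\ge0}\left|C_k(\eta)-e^{-k^2\eta/\sigma_0}\right|\to0\qquad(k\to0).
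\label{eq:est2}
\end{equation}
The frequency dependence of the conductivity has dropped out.

\subsection{The remaining term}

For any $\delta>0$, (\ref{eq:herg}) gives $\nu_k([-\delta,\delta])\le2\delta^2\hat G_k(\delta)\le2\delta/\hat\sigma(\delta)$. Split the integral for $G_k$ at $|\omega|=\delta$. The outer part is at most $1/\delta$. For the inner part use the Schwarz inequality and $\int\omega^{-2}\sin^2\omega\eta\,\dd\nu_k=[1-C_k(2\eta)]/(2k^2)$. We obtain
\begin{equation}
G_k^2(\eta)\le\frac{2\delta}{\hat\sigma(\delta)}\,\frac{1-C_k(2\eta)}{k^2}+\frac2{\delta^2}.
\label{eq:est3}
\end{equation}

\section{\label{sec:second}THE BUILDUP: SECOND CALCULATION}

\subsection{The criterion for growth}

Equation (\ref{eq:var}) gives $W\le\Theta I$, so $W$ is bounded if $I$ is finite.

Suppose $I$ is infinite. Choose $\delta$ with $2\delta/\hat\sigma(\delta)\le1/8$. For all sufficiently small $k$, (\ref{eq:est3}) gives $G_k^2\le1/(2k^2)$, and (\ref{eq:est2}) gives $\limsup_{\eta\to\infty}C_k^2\le1/4$. Hence $\liminf_{\eta\to\infty}w_k\ge\Theta/(4k^2)$, and $W\to\infty$ by Fatou's lemma.

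So the same integral $I$ decides both calculations. In a thermal plasma the growth is a slow approach to equipartition, $w_k=\Theta/k^2$, for which $W$ would be infinite.

\subsection{The growth laws}

Put $\Lambda=\sqrt\eta$ and $x=k\Lambda$, and write $(1-C_k^2)/k^2=\Lambda^2F_\Lambda(x)$. By (\ref{eq:est1}), $F_\Lambda\le c_0\min(1,x^{-2})$ for $\eta\ge1$. By (\ref{eq:est2}), $F_\Lambda$ converges uniformly on compact subsets of $(0,\infty)$ to
\begin{equation}
F(x)=\frac{1-e^{-2x^2/\sigma_0}}{x^2},\qquad\int_0^\infty F\,\dd x=\sqrt{\frac{2\pi}{\sigma_0}} .
\end{equation}
Equation (\ref{eq:est2}) also shows that $x^2F_\Lambda$ is close to $1$ whenever $x$ is large and $k$ is small. Appendix \ref{app:integrals} therefore applies to the first term of (\ref{eq:var}).

For the second term, (\ref{eq:est3}) and our bounds on $1-C_k$ give, for $\delta\le1$,
\begin{equation}
\int_0^KG_k^2\,\dd N\le c_0\delta\int_0^K\min(\eta,k^{-2})\,\dd N+\frac{2N(K)}{\delta^2}.
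\end{equation}
In the five geometries with infinite $I$, the appendix shows that the integral on the right has the same order of growth as the first term. Letting $\eta\to\infty$ and then $\delta\to0$, we see that the second term is negligible.

In $H^3$, $H^2\times\mathbb{R}$, $\widetilde{SL}_2$ and Sol we conclude that
\begin{equation}
W\sim\Theta\sqrt{\frac{2\pi}{\sigma_0}}\;\eta\,N(\eta^{-1/2}),
\end{equation}
and in Nil that $W\sim\Theta b\ln\eta/32$. This completes Table \ref{tab:main}. The leading term in Nil does not involve the conductivity at all.

\subsection{The time required in the open universe}

The ordinary thermal part is constant in comoving units, so in these five geometries $W$ eventually exceeds it, however large the conductivity. The time needed is very long. In $H^3$, (\ref{eq:H3}) and (\ref{eq:est1}) give, at all times,
\begin{equation}
W\le\frac{\Theta K}{\pi^2}+\frac{2\Theta}{\pi^2}\sqrt{\frac{6\eta}{\hat\sigma(1/\eta)}} .
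\end{equation}
The first term is the equilibrium value for the same band in flat space. The excess can reach the full Planck value, $\Theta^2/6$, only if
\begin{equation}
\eta\ge\frac{\pi^4}{864}\,\Theta^2\,\hat\sigma(1/\eta).
\label{eq:time}
\end{equation}
One example in \cite{phil1} has, in our units, $\hat\sigma=2$ and $\Theta\approx2\times10^{25}$, and reaches equality of the two parts at $\eta\approx480$. For these values (\ref{eq:time}) requires $\eta\gtrsim9\times10^{49}$. The two models differ in that the noise in \cite{phil1} is not tied to the damping by the fluctuation-dissipation theorem.

\section{\label{sec:topology}ARBITRARY TOPOLOGY}

Now let $M$ be any closed orientable three-manifold, with any metric. It remains to decide when $I$ is finite, or equivalently when $\int_0N(k)k^{-3}\dd k$ converges.

Call two counting functions equivalent if $N_1(k/c_0)\le N_2(k)\le N_1(c_0k)$ for small $k$. Convergence of the integral is unaffected by equivalence. We use two standard facts (\cite{grom}; \cite{luck}, chapter 2):
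\begin{enumerate}
\item The function $\mathrm{vol}(M)N(k)$ is equivalent to the von Neumann spectral counting function, with the kernel omitted, of the cellular boundary map $\partial_2$ of the universal cover.
\item The equivalence class of the latter function is a homotopy invariant of finite cell complexes. The function is unchanged when the map is induced from a subgroup to a larger group.
\end{enumerate}
In particular, finiteness of $I$ does not depend on the metric.

Let $M_1,\dots,M_r$ be the prime factors of $M$. Removing a three-cell does not change $\partial_2$. The punctured $M$ is homotopy equivalent to the wedge of the punctured $M_i$, for which $\partial_2$ is the direct sum of the maps induced from the factors. So $I$ is finite for $M$ if and only if it is finite for every $M_i$.

By the geometrization theorem \cite{afw}, each $M_i$ either carries a Thurston geometry, or is aspherical and has a nontrivial decomposition along incompressible tori. In the first case Table \ref{tab:main} shows that $I$ is finite exactly for $S^3$, $S^2\times\mathbb{R}$ and $E^3$. The other five geometries belong to aspherical manifolds that admit no flat metric. For factors with no Thurston geometry we prove in Appendix \ref{app:torus} that $N(k)\ge c_0k^2$ for small $k$, so $I$ is infinite.

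Thus $I$ is infinite precisely when some prime factor is aspherical and not flat. With the criteria of sections \ref{sec:first} and \ref{sec:second}, this proves our third result.

\section{\label{sec:conclude}CONCLUSION}

The buildup found by Phillips survives every homogeneous choice of gauge, and every conductivity in our class. It requires neither isotropy nor undamped propagation. It occurs exactly when $\int\dd N/k^2$ diverges at small $k$. Among the Thurston geometries this is the case exactly when some sectional curvature is negative, and for covers of closed three-manifolds it is decided by topology alone.

Our work has limits, which suggest further questions:
\begin{enumerate}
\item Equation (\ref{eq:mass}) concerns a field of constant modulus. A field that can vary in modulus, or form vortices, may have a much lower energy. We have not shown that $m$ is the mass of a particle, or that a symmetry is broken. In the open FRW universe, (\ref{eq:time}) is a serious obstacle to any such application at early times.
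\item The plasma is linear, local in space and at rest, and $RT$ is constant. How do bulk flow and the nonlinear response alter the laws?
\item For a manifold with no Thurston geometry we have proved divergence, but have not found its rate and constant. Can these be read off from the pieces of its decomposition?
\end{enumerate}

\appendix

\section{\label{app:integrals}INTEGRALS OVER THE MODES}

Suppose $0\le F_\Lambda(x)\le c_0\min(1,x^{-2})$, and put
\begin{equation}
P(\Lambda)=\Lambda^2\int_0^KF_\Lambda(\Lambda k)\,\dd N(k).
\end{equation}
We need the behavior of $P$ as $\Lambda\to\infty$ in two cases.

First let $N(k)$ be asymptotic to a positive multiple of $k$, or of $k/\ln(1/k)$. Let $F_\Lambda$ converge to a continuous $F$, uniformly on compact subsets of $(0,\infty)$. The functions $N(x/\Lambda)/N(1/\Lambda)$ tend to $x$, so the corresponding measures converge to $\dd x$ on compact intervals. For large $\Lambda$ and $x\le K\Lambda$ these functions are bounded by $c_0\max(x,x^{3/2})$. Integration by parts then shows that the ranges $x<1/x_0$ and $x>x_0$ contribute $O(x_0^{-1/2})$ to $P/[\Lambda^2N(1/\Lambda)]$, uniformly in $\Lambda$. Letting $\Lambda\to\infty$ and then $x_0\to\infty$,
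\begin{equation}
P\sim\Lambda^2N(1/\Lambda)\int_0^\infty F(x)\,\dd x .
\end{equation}

Next let $N(k)\sim bk^2/32$. Suppose there is $a>0$ with this property: for each $\varepsilon>0$ there are $x_0$ and $k_*$ such that $|x^2F_\Lambda(x)-a|\le\varepsilon$ for $x_0\le x\le k_*\Lambda$. The ranges $k<x_0/\Lambda$ and $k>k_*$ contribute $O(1)$ to $P$. Between them, integration by parts gives $\int\dd N/k^2\sim(b/16)\ln\Lambda$. Since $\varepsilon$ is arbitrary,
\begin{equation}
P\sim\frac{ab}{16}\ln\Lambda .
\end{equation}

In section \ref{sec:first} we have $W=S\eta P(\eta)$ and $a=1/2$. In section \ref{sec:second} the first term of $W$ is $\Theta P(\sqrt\eta)$, and $a=1$.

\section{\label{app:torus}MANIFOLDS WITH NO THURSTON GEOMETRY}

Let $M$ be closed, orientable and aspherical, with no Thurston geometry. Cut it along its Jaco-Shalen-Johannson tori \cite{afw}. Each piece has a nonamenable fundamental group, unless it is a twisted interval bundle over the Klein bottle. At least one piece is not of this exceptional type, since otherwise $M$ would be geometric.

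If there are exceptional pieces, pass to the double cover defined by the intersection number modulo $2$ with their Klein bottles. This does not change $X$ or $N$. Each exceptional piece lifts to a collar of a torus, and each other piece lifts to two copies of itself. We may thus assume that $M$ is a union of collars $T_i\times[0,1]$ of incompressible tori and of pieces with nonamenable groups. We choose a metric that is a flat product on and near the collars.

We use two published results.
\begin{enumerate}
\item The cover $X$ has no nonzero square-integrable harmonic one-forms \cite{lott}. Every closed square-integrable one-form is therefore a limit of forms $\dd\psi$, with $\psi$ smooth and compactly supported.
\item A normal cover of a closed manifold with a nonamenable deck group satisfies $\|\psi\|\le c_0\|\dd\psi\|$ \cite{brooks}. By reflection in the boundary, the same inequality holds on the universal cover of each of our pieces, with no boundary condition. The trace inequality then bounds the norm of $\psi$ on the boundary by $c_0\|\dd\psi\|$.
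\end{enumerate}

The preimage of $T_1$ in $X$ is a union of flat planes. Let $f$ be square-integrable on this union, with Fourier transform supported in $|p|\le k$ on each plane. These functions form a $\Gamma$-invariant Hilbert space of von Neumann dimension $\mathrm{area}(T_1)k^2/(4\pi)$. Fix a smooth function $\beta$, supported in $(0,1)$, with integral $1$. Put $A=f\beta(t)\,\dd t$ on the collars of these planes, and $A=0$ elsewhere. Then
\begin{equation}
\|\dd A\|\le c_0k\|f\|.
\end{equation}

Let $\psi$ be smooth and compactly supported, and put $r=\|A-\dd\psi\|$. Outside the collars $\|\dd\psi\|\le r$. By the second result, the values of $\psi$ at $t=0$ and $t=1$ have norm at most $c_0r$. The identity
\begin{equation}
f=\psi|_{t=1}-\psi|_{t=0}+\int_0^1(f\beta-\partial_t\psi)\,\dd t
\end{equation}
now gives $\|f\|\le c_0r$. By the first result, the infimum of $r$ over $\psi$ is the norm of the transverse part $A_T$ of $A$.

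So the map $f\mapsto A_T$ commutes with $\Gamma$ and is bounded below, and $\|\dd A_T\|\le c_0k\|A_T\|$ on its range. The min-max principle gives
\begin{equation}
\mathrm{vol}(M)\,N(c_0k)\ge\frac{\mathrm{area}(T_1)}{4\pi}\,k^2 ,
\end{equation}
which is the bound used in section \ref{sec:topology}.

\end{document}
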